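# On the Slope of Non-Saturating Linear Magnetoresistivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear magnetoresistivity is widely attributed to classical disorder, yet its slope has been known exactly only for special composites. We determine it for two-dimensional mosaics of polygonal grains, periodic or random, with any number of carrier densities. Under a connectivity condition on the jumps of the Hall coefficient, we prove that the resistivity tensor divided by the field converges to a limit with positive dissipative part. The limit solves a problem of plane geometry: each grain becomes a line whose slope is its Hall coefficient, and the area enclosed at the junctions is minimized. If three grains meet at every junction, the result is independent of mobilities, grain shapes and the structure of thin boundaries. If the boundaries are sharp and neighbouring Hall coefficients always differ by a fixed amount, the deviation from the linear law stays bounded. Closed formulas follow for three-phase materials and for a family of continuous density distributions.

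## I. Introduction

In the Drude model, the resistivity of a uniform conductor does not depend on the magnetic field $B$. Many real samples instead show a magnetoresistivity (mr) proportional to $B$ up to the highest available fields. Examples range from polycrystalline metals [1] to silver chalcogenides [2] and bilayer graphene [3]. Because these materials have little in common, the effect is often ascribed to classical inhomogeneity. Two questions follow: which inhomogeneities produce a linear law, and what is its slope?

Exact answers rest on duality and apply chiefly to two interchangeable phases [4–6]. Beyond that case one relies on scaling arguments [7,8], effective-medium theory [6,9] and network simulations [10]. Kisslinger, Ott and Weber (KOW) [11] argued from an equivalent circuit that linear mr is generic, and found numerically that it responds to density disorder much more than to mobility disorder. Their argument leaves the prefactor undetermined. Here we derive that prefactor from the continuum equations and prove that it is positive for a large class of materials. Earlier work is discussed in Sec. V, and the proofs are in the Supporting Information (SI).

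## II. The dissipating junction, or why this slope?

The local Ohm's law is

$$\mathbf E=(\rho_0+BhJ)\,\mathbf j,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\tag{1}$$

where $\rho_0$ is the zero-field resistivity and $h=\pm1/ne$ is the Hall coefficient. Write $\mathbf j=J\nabla\psi$ and $\mathbf E=-B\nabla\varphi$. Then

$$\nabla\varphi-h\nabla\psi=-\rho_0\mathbf j/B,\qquad \nabla\psi\times\nabla\varphi=\mathbf j\cdot\rho_0\mathbf j/B=:W\ge0.\tag{2}$$

Regard $u=(\psi,\varphi)$ as a map from the sample to a second plane. By the second equation, the Joule heat released in a region is $B$ times the area of its image. The first suggests that, in a strong field, a grain $T$ with Hall coefficient $h_T$ is mapped close to a line

$$\varphi=h_T\psi+c_T.\tag{3}$$

Area can then arise only where several lines meet. Three grains, numbered counterclockwise around a junction $v$, give a triangle of signed area

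$$A_v=-\frac{D_v^2}{2\Delta_v},\tag{4}$$

with

$$D_v=c_1(h_2-h_3)+c_2(h_3-h_1)+c_3(h_1-h_2),\qquad \Delta_v=(h_1-h_2)(h_2-h_3)(h_3-h_1).$$

Heat cannot be negative, so the triangle must collapse whenever $\Delta_v>0$. This use of the heat at a vertex is due to Ruzin, Cooper and Halperin [12]. The collapse conditions contain neither $B$ nor $\rho_0$. If they determine the remaining triangles, and these have a finite, nonzero area per unit area of sample, the heat is linear in $B$. The rest of the paper turns this picture into a theorem.

## III. Methods

**Mosaics.** The plane is tiled by convex polygons (*grains*), separated by straight *walls* that meet at *junctions*. Grain diameters are at most 1. For some $r_0>0$, the discs of radius $2r_0$ about the junctions are disjoint, each meets only the walls ending at its centre, and these walls form angles of at least $r_0$. Each grain carries a value $h_T$. We assume that $h$ is bounded and that $\rho_0$ lies between two positive constants. Units are chosen so that $B\ge1$ stands for $\mu B$, with $\mu$ a typical mobility.

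We treat two types of material.

- **Type A.** Three grains meet at every junction, and $\rho_0$ is any symmetric tensor field within the bounds. The Hall coefficient equals $h_T$ in $T$, except within a distance $w\ll r_0^2$ of a wall or $r_0/4$ of a junction. There it is arbitrary within the bounds.
- **Type B.** Any number of grains may meet. Both $h$ and the scalar $\rho_0$ are constant in each grain, and $w=0$.

All random quantities belong to one stationary ergodic ensemble, which includes periodic mosaics with a random shift. Brackets denote spatial averages or, for quantities attached to junctions, sums per unit area.

We use standard facts of homogenization [13]. For each mean current there is a unique stationary, square-integrable solution, and $\langle\mathbf E\rangle=\rho^*\langle\mathbf j\rangle$. The mean product of a divergence-free and a curl-free field is the product of their means. Finally, $\rho^*(-B)=\rho^*(B)^{\mathsf T}$. With $\mathbf p=\langle\nabla\psi\rangle$ and $\mathbf q=\langle\nabla\varphi\rangle$, this gives

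$$\mathbf q=-B^{-1}\rho^*J\mathbf p,\qquad\langle W\rangle=\mathbf p\times\mathbf q.\tag{5}$$

The jumps of $h$ must form a connected network in the following sense.

**Condition (H).** For some $\delta>0$, the grains can be grouped in a stationary way into *blocks*, each a topological disc, so that $h_T$ jumps by at least $\delta$ across every wall between different blocks. The numbers $n_b$ of grains in the blocks satisfy $\langle\sum_b n_b^3\rangle<\infty$.

**Arrangements.** An *arrangement* assigns a line (3) to every grain, the same line to neighbours of equal $h_T$. At a junction, merge such neighbours into *sectors*, numbered counterclockwise. Consecutive lines intersect in the vertices of a closed polygon of signed area

$$A_v=\frac12\sum_i\frac{(c_{i+1}-c_i)^2}{h_i-h_{i+1}}=:\tfrac12\,c\cdot Lc,\tag{6}$$

where $L$ is symmetric. For a single sector, $L=0$.

In type B let $1/k_i=\int d\theta/\rho_0$, integrated over the angle of sector $i$. In type A let $k_i=1$. Put $K=\mathrm{diag}(k_i)$, $y=K^{-1/2}c$ and $M=K^{1/2}LK^{1/2}$. Split $M=M^+-M^-$ into its positive and negative spectral parts, and define

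$$N_v^\pm=\tfrac12\,y\cdot M^\pm y,\qquad N_v=N_v^++N_v^-.\tag{7}$$

Thus $A_v=N_v^+-N_v^-$. At a triple junction $L$ has rank at most one, so $N_v=|A_v|$ for any $K$.

We consider arrangements whose polygons, up to translation, are stationary and have $\langle N\rangle<\infty$. Their vertices on block boundaries grow on average like $(\mathbf p\cdot\mathbf x,\mathbf q\cdot\mathbf x)$, which defines their *mean gradient* $(\mathbf p,\mathbf q)$ (SI, Sec. II). Let

$$Q(\mathbf p,\mathbf q)=\min\langle N\rangle\tag{8}$$

over arrangements with this mean gradient. For a periodic mosaic, $c_T=(\mathbf q-h_T\mathbf p)\cdot\mathbf x_T$ plus a periodic term, with $\mathbf x_T$ the grain centre. Equation (8) is then a finite least-squares problem.

## IV. Mosaics: Results and Discussion

**Theorem.** *Consider a mosaic of type A or B that satisfies (H).*

1. *As $B\to\infty$ with $wB\to0$, $\rho^*(B)/B$ converges to a matrix $Z$ whose symmetric part $Z_s$ is positive definite.*
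2. *The minimum (8) is attained and determines $Z$. With $Z_a=Z-Z_s$ and $\bar{\mathbf j}=J\mathbf p$,*
$$2Q(\mathbf p,\mathbf q)=\bar{\mathbf j}\cdot Z_s\bar{\mathbf j}+(\mathbf q+Z_a\bar{\mathbf j})\cdot Z_s^{-1}(\mathbf q+Z_a\bar{\mathbf j}).\tag{9}$$
3. *If every wall carries a jump of at least $\delta$, then for $wB\le1$*
$$\|\rho^*(B)-BZ\|\le C\,(1+wB^2),\tag{10}$$
*where $C$ depends only on $r_0$, $\delta$ and the bounds on $h$ and $\rho_0$.*

In physical units, the linear law holds for $1\ll\mu B\ll d/w$, where $d$ is the grain size.

For an isotropic ensemble, $Z=S+RJ$, so $\rho^*_{xx}\simeq SB$ and $\rho^*_{xy}\simeq RB$. A three-, four- or sixfold rotation symmetry suffices. Then

$$2Q=S|\mathbf p|^2+|\mathbf q-R\mathbf p|^2/S.\tag{11}$$

Trial arrangements therefore bound $S$ from above and, with $\mathbf p=0$, from below.

Condition (H) holds for a periodic mosaic whenever no infinite edge-connected set of grains shares one Hall value. It also holds for independent, identically distributed values on hexagons or squares, provided every single value has probability below the site percolation threshold $p_c$ (SI, Sec. VI). Here $p_c=1/2$ for hexagons and $p_c\approx0.593$ for squares. All bounded continuous distributions are included.

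Some such condition is needed. Suppose $h=h_0$ outside well-separated islands of bounded size. Choose a stationary divergence-free current $\tilde{\mathbf j}$ with mean $\bar{\mathbf j}$ that vanishes on the islands. Since $J\mathbf j$ is curl-free, $\langle\mathbf j\cdot\rho_0\mathbf j\rangle=\langle\tilde{\mathbf j}\cdot\mathbf E\rangle=\langle\tilde{\mathbf j}\cdot\rho_0\mathbf j\rangle$. The heat is thus at most $\langle\tilde{\mathbf j}\cdot\rho_0\tilde{\mathbf j}\rangle$ for all $B$.

### A. Triple junctions

For an isotropic mosaic of type A, the theorem reads

$$S=\min\Big\langle\sum_v\frac{D_v^2}{|\Delta_v|}\Big\rangle,\qquad|\mathbf p|=1,\quad\mathbf q\text{ free},\tag{12}$$

where junctions with $\Delta_v=0$ contribute zero. Apart from the mean gradient, this involves only the Hall values and which grains meet. Mobilities, corner angles, wall profiles and junction cores have all dropped out.

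This has a useful consequence. For $\mathbf p=\psi\mathbf n$ and $\mathbf q=\varphi\mathbf n$ with a unit vector $\mathbf n$, Eq. (11) is a quadratic form of determinant one,

$$F(\psi,\varphi)=S\psi^2+(\varphi-R\psi)^2/S.$$

A linear map $G$ of the $(\psi,\varphi)$ plane with determinant $\pm1$ preserves every $|A_v|$ and transforms the slopes $h_T$ by a Möbius map. If its pole stays away from the Hall values, the transformed mosaic has a form $F'$ with $F'\circ G=F$.

**Three phases.** Let there be three Hall values, and let $\{i,j,k\}=\{1,2,3\}$. The forms

$$F_i=(\varphi-h_i\psi)^2(h_j-h_k)^2/|\Delta|$$

are a basis of the quadratic forms, and substitution shows that $F_i'\circ G=F_i$. Any two triples of distinct values are related by some $G$. Hence $F=\sum\lambda_iF_i$, with coefficients that depend on the geometry alone. The condition $\det F=1$ becomes $\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1=1$. Comparing coefficients gives

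$$S=\frac{|(h_1-h_2)(h_2-h_3)(h_3-h_1)|}{\sum_i\lambda_i(h_j-h_k)^2},\qquad R=\frac{\sum_i\lambda_ih_i(h_j-h_k)^2}{\sum_i\lambda_i(h_j-h_k)^2}.\tag{13}$$

If the ensemble is invariant under cyclic exchange of the phases, then $\lambda_i=1/\sqrt3$ and no parameter remains. This covers the periodic three-coloured honeycomb, and equally hexagons coloured independently with probabilities $1/3$. For densities $n$, $2n$, $3n$ and arbitrary mobilities, both have

$$\rho^*_{xx}\simeq\frac{\sqrt3}{13}\frac{B}{ne},\qquad\rho^*_{xy}\simeq\frac6{13}\frac{B}{ne}.$$

At zero field, by contrast, symmetric three-phase composites depend on the details of their geometry [14].

**Continuous distributions.** Let hexagons carry independent bounded values $h=h_0+\Gamma\tan\vartheta$, with $\Gamma>0$ and no value of probability $1/2$ or more. Suppose the law of $\vartheta$ modulo $\pi$ is invariant under a shift by $\pi/m$, for some integer $m\ge2$. Then $F$ is invariant under rotation by $\pi/m$ in the coordinates $(\sqrt\Gamma\,\psi,(\varphi-h_0\psi)/\sqrt\Gamma)$. Only one positive form of determinant one has this property, so

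$$S=\Gamma,\qquad R=h_0.\tag{14}$$

For example, let electron and hole grains be equally likely, with a common continuous, bounded distribution of $\ln n$ that is symmetric about $\ln\bar n$. Then $S=1/\bar ne$, whatever the width of the distribution and whatever the mobilities.

### B. Higher junctions

When four grains meet, $\rho_0$ can enter through $K$. At a checkerboard corner with Hall values $h_1,h_2,h_1,h_2$ and resistivities $\rho_1,\rho_2,\rho_1,\rho_2$, Eq. (7) gives

$$N_v=\frac{\gamma(c_1-c_3)^2+\gamma^{-1}(c_2-c_4)^2}{2|h_1-h_2|},\qquad\gamma=\sqrt{\rho_2/\rho_1}.$$

For the periodic checkerboard this yields

$$2Q=\frac{\gamma|\mathbf q-h_1\mathbf p|^2+\gamma^{-1}|\mathbf q-h_2\mathbf p|^2}{|h_1-h_2|},\qquad S=|h_1-h_2|\frac{\sqrt{\rho_1\rho_2}}{\rho_1+\rho_2}.$$

This agrees with Dykhne's exact solution [4], which provides an independent check. It also shows that independence of the mobilities does not extend beyond triple junctions. For square tiles with a flat distribution of Hall values, the theorem gives a strictly positive slope through Eq. (8), although we have no closed form for it.

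## V. Critical Review

The circuit of KOW [11] yields a slope $\tan\alpha_\infty/ne$, where the current distortion angle $\alpha_\infty$ must be supplied from outside and may vanish. For mosaics, Eq. (8) supplies the slope and (H) guarantees that it is nonzero. Their observation that mobility disorder hardly matters becomes exact for triple junctions, but fails at fourfold corners.

Their electron–hole networks saturate except at equal fractions. Continuum square tiles remain linear for all fractions between $1-p_c$ and $p_c$, the window known from Kozlov's zero-field analysis of random checkerboards [15]. The disc network of Refs. [10,11] is a different model, and our theorem makes no claim about it.

The closest precursor of our method is Ref. [12], which treats vertices in quantum Hall samples with vanishing longitudinal conductivity. Edge-channel networks have recently been solved for finite regular mosaics [16]. Both approaches start from nondissipative regions. Dissections into triangles and their relation to directed networks go back to Tutte and to Kenyon and Sheffield [17].

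Equation (9) has the form of the variational principles of Cherkaev and Gibiansky and of Fannjiang and Papanicolaou [18]. Möbius covariance is the strong-field form of the transformations of Dykhne and Milton [4,5]. At finite field those transformations also act on $\rho_0$, so a symmetry argument requires mobilities tuned to the densities. The theorem removes that requirement.

To our knowledge, the convergence theorem for infinite mosaics, the formula (8), the bound (10) and the slopes (13) and (14) for arbitrary mobilities are new. We prove nothing for $wB\gtrsim1$, at the percolation threshold, or in three dimensions. For smooth random disorder, scaling theory predicts the slower growth $B^{10/13}$ [8], so a restriction on $wB$ is to be expected.

## VI. Summary

A two-dimensional mosaic has linear mr when the jumps of its Hall coefficient form a network satisfying (H) and its walls are thin compared with $d/\mu B$. No symmetry or fine tuning is required. The slope is the minimum of an explicit quadratic functional with one unknown per grain. For triple junctions this functional is an area, and the slope is fixed by the carrier densities and the connectivity of the grains.

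---

# Supporting Information

Constants $C$ depend only on $r_0$, $\delta$, the bounds on $h$ and $\rho_0$, and the moment in (H). Constants $C_v\ge1$ may also depend on the smallest nonzero jump at $v$. A wall is *strong* if its jump is at least $\delta$. For a wall $f$ with nonzero jump, $u_f$ is the intersection of the two adjacent lines.

## I. Junction polygons

The vertex between sectors $i$ and $i+1$ has abscissa $\psi_i=-(c_{i+1}-c_i)/(h_{i+1}-h_i)$. Evaluating $\oint\psi\,d\varphi$ gives Eq. (6), and

$$(Lc)_i=\psi_{i-1}-\psi_i.\tag{S1}$$

Thus $Lc=0$ exactly when the lines are concurrent, and $\sqrt{N_v}$ is a norm on polygons modulo translations.

**Lemma 1.** *If $f,f'$ are strong walls at $v$, then $|u_f-u_{f'}|^2\le CN_v$. The chord from $u_f$ to $u_{f'}$ cuts the polygon into two parts, whose signed areas are at most $CN_v$ in modulus.*

*Proof.* Move the lines according to $y(\tau)=e^{-\tau|M|}y$, where $|M|=M^++M^-$. Then $|\dot y|=|My|$ and $\int_0^\infty|\dot y|^2d\tau=N_v$. By (S1), all sides have length at most $C|\dot y|$, and hence so does the chord. The lines and the two strong vertices move at speed at most $C|\dot y|$. The squared chord length and both partial areas therefore change at a rate at most $C|\dot y|^2$. They all vanish as $\tau\to\infty$. ∎

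## II. Mean gradient and mean area

Choose a boundary wall $f(b)$ of each block in a stationary way, and set $U(\mathbf x)=u_{f(b)}$ for $\mathbf x\in b$. Let $\sigma_b=\sum_{v\in\partial b}\sqrt{N_v}$. By Lemma 1, the vertices belonging to $\partial b$ form a polygon of length at most $C\sigma_b$.

Let $X$ be the sum of $\sigma_b$ over blocks meeting the unit disc. The unit neighbourhood of $b$ has area at most $Cn_b$, so the Cauchy–Schwarz inequality gives

$$\mathbb EX\le C\Big\langle\sum_bn_b\sigma_b\Big\rangle\le C\Big\langle\sum_bn_b^3\Big\rangle^{1/2}\langle N\rangle^{1/2}.$$

For $|\mathbf x|\le1$, the increment $U(\mathbf x)-U(0)$ is a sum of chords and is bounded by $CX$. Its expectation is additive in $\mathbf x$ and locally bounded, hence linear. We write it as $(\mathbf p\cdot\mathbf x,\mathbf q\cdot\mathbf x)$, which defines the mean gradient. The same estimate shows that $(\mathbf p,\mathbf q)$ is a bounded linear function of the chords in the mean-square norm, and that

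$$|\mathbf p|^2+|\mathbf q|^2\le C\langle N\rangle.\tag{S2}$$

**Lemma 2.** *Every arrangement with $\langle N\rangle<\infty$ satisfies $\langle A\rangle=\mathbf p\times\mathbf q$.*

*Proof.* Take a square of side $\ell$. Let $\gamma$ be the outer boundary of the union of blocks meeting its interior. This is a simple closed curve of strong walls. Let $\Pi$ be the polygon through the points $u_f$, $f\subset\gamma$, in counterclockwise order along $\gamma$.

For a wall with zero jump, choose $u_f$ anywhere on the common line. The points $u_f$ around one grain are collinear and enclose no area. Sum $\oint\psi\,d\varphi=0$ over the grains inside $\gamma$ and regroup the terms by junctions. The result is

$$\mathrm{area}(\Pi)=\sum_{v\text{ inside }\gamma}A_v+\sum_{v\in\gamma}(\text{a partial area at }v).\tag{S3}$$

Now apply the ergodic theorem along the four sides of the square. As $\ell\to\infty$, the following hold in probability.

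- Over blocks meeting the sides, $\sum(\sigma_b+n_b)=O(\ell)$ and $\max(\sigma_b+n_b)=o(\ell)$.
- Uniformly on the sides, $U(\mathbf x)-U(0)=(\mathbf p\cdot\mathbf x,\mathbf q\cdot\mathbf x)+o(\ell)$.

For the second statement, the limiting slope along a line is unchanged by any translation. By ergodicity it equals its expectation.

Consequently $\gamma$ stays within $o(\ell)$ of the sides, and both $\gamma$ and $\Pi$ have length $O(\ell)$. Up to a translation, $\Pi$ stays within $o(\ell)$ of the linear image of $\gamma$. The areas of two closed curves differ by at most their uniform distance times the sum of their lengths. Hence $\mathrm{area}(\Pi)=(\mathbf p\times\mathbf q)\ell^2+o(\ell^2)$.

By Lemma 1, the last sum in (S3) is at most $C\sum\sigma_b^2=o(\ell^2)$ in modulus. Since $|A_v|\le N_v$ has finite mean, the first sum is $\langle A\rangle\ell^2+o(\ell^2)$. ∎

## III. The fields near a junction

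Let $u$ be the exact solution at field $B$. It is locally in $H^1$ and continuous, since $\psi$ and $\varphi$ solve uniformly elliptic equations. Put $\kappa=1/B+wB\le2$ and $\eta_T=\varphi-h_T\psi$. Equation (2) gives

$$|\nabla u|^2\le CBW\ \text{ everywhere},\qquad|\nabla\eta_T|^2\le CW/B\ \text{ where }h=h_T.\tag{S4}$$

Let $T(r)$ be the grain with the wall layers and the junction discs of radius $r$ removed. Define $c_T$ as the mean of $\eta_T$ over $T(r_0)$. In forming $N_v^\pm$, average the $c_T$ within each sector.

Let $P_v(r)$ be the integral of $W$ over the disc of radius $r$ about $v$. Let $g_v(r)$ be its integral over the grains at $v$, outside all junction discs of radius $r$. Set

$$\varepsilon_v^2=\kappa\,[g_v(r)+P_v'(r)]+g_v(0)/B^2.$$

**Lemma 3.** *For almost every $r\in(r_0/4,r_0)$:*

*(a) $|c_T-c_{T'}|\le C\varepsilon_v$ across any wall at $v$ with zero jump;*

*(b) $\sqrt{N_v^-}\le C_v\varepsilon_v$ and $\sqrt{N_v^+}\le\sqrt{P_v(r)}+C_v\varepsilon_v$;*

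*(c) $|u_f-u_{f'}|^2\le Cg_v(0)$ for strong walls $f,f'$ at $v$.*

*Proof.* Consider the arc in $T$ of the circle of radius $r$. The domains $T(r)$ are uniformly Lipschitz. By the Poincaré and trace inequalities and (S4), the mean of $\eta_T-c_T$ over the part of the arc outside the layers is at most $C(g_v(r)/B)^{1/2}$ in modulus.

By Cauchy–Schwarz, $\eta_T$ varies by at most $C(P_v'/B)^{1/2}$ along that part. The pieces inside the layers have length at most $Cw$, so it varies by at most $C(wBP_v')^{1/2}$ along them. On the whole closed arc, therefore,

$$|\varphi-h_T\psi-c_T|\le C\varepsilon_v=:\epsilon.\tag{S5}$$

Evaluating this at a common endpoint of two arcs proves (a). Statement (c) does not involve $r$, so in proving it we may choose $r$ with $\varepsilon_v^2\le Cg_v(0)$.

*Type A.* If $\Delta_v=0$, then $N_v=0$, and $|D_v|\le C\epsilon$ by (a). Now let $\Delta_v\ne0$ and $D_v\neq0$. The barycentric coordinates of the triangle are

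$$b_i=(h_j-h_k)(c_i+h_i\psi-\varphi)/D_v,\qquad(i,j,k)\text{ cyclic}.$$

By (S5), the image of arc $i$ lies in the half-plane $b_i\le\beta_i$, where $\beta_i=\epsilon|h_j-h_k|/|D_v|$. So does side $i$ of the triangle.

Suppose $\beta=\sum\beta_i<1$. The set where $b_i>\beta_i$ for all $i$ is then a triangle of area $(1-\beta)^2|A_v|$. Linear interpolation between each arc and its side avoids this set. The image of the circle therefore winds around each of its points with winding number $\operatorname{sign}A_v$.

For continuous, compactly supported $\chi$ vanishing near the image of the circle, the degree formula states

$$\int_{\rm disc}\chi(u)\,W\,d^2x=\int\chi(z)\,\mathrm{wind}(z)\,d^2z.$$

It extends from smooth maps to continuous $H^1$ maps by mollification. Since $W\ge0$, we must have $A_v>0$ and $(1-\beta)^2A_v\le P_v(r)$. Including the case $\beta\ge1$, we obtain

$$|D_v|\le C\epsilon+\mathbf 1_{\Delta_v<0}\sqrt{2|\Delta_v|P_v(r)}.$$

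This proves (b). Two strong walls border a common grain, and their abscissae differ by $|D_v|$ divided by the product of their jumps. This proves (c).

*Type B.* With a single sector there is nothing to prove. Otherwise, on the circle of radius $s=re^{-B\tau}$, define $c_i(\tau)=k_i\int\eta_i\,d\theta/\rho_0$ over sector $i$. Let $\tilde\psi_i$ be the actual value of $\psi$ on the wall between sectors $i$ and $i+1$.

The radial component of (2) is $s\,\partial_s\eta_i=-(\rho_0/B)\,\partial_\theta\psi$. Integration over the sector gives exactly

$$\dot c_i=k_i(\tilde\psi_i-\tilde\psi_{i-1}).$$

Cauchy–Schwarz gives $\int\rho_0(\partial_\theta\psi)^2d\theta\ge k_i(\tilde\psi_i-\tilde\psi_{i-1})^2$. Since $|ds|/s=B\,d\tau$, it follows that $\|\dot y\|^2\le P_v(r)$, where norms are taken in $L^2(0,\infty)$.

Let $\omega(\tau)$ be the largest oscillation of any $\eta_i$ on its arc. By (S4), $\omega^2\le CsP_v'(s)/B$, so $\|\omega\|^2\le CP_v(r)/B^2$. The actual value of $u$ on a wall lies within $\omega$ of both adjacent lines. Its distance from their intersection is at most $C\omega$ divided by the jump. With (S1), this gives

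$$\dot y=-My+\xi,\qquad\|\xi\|\le C_v\sqrt{P_v(r)}/B.$$

Take a component along an eigenvector of $M$ with eigenvalue $\lambda\ne0$. Both $y_\lambda$ and $\dot y_\lambda$ are square integrable, so $y_\lambda\to0$ and

$$\tfrac12\lambda\,y_\lambda(0)^2=\int_0^\infty(\dot y_\lambda^2-\xi_\lambda\dot y_\lambda)\,d\tau.$$

Summing over $\lambda<0$ gives $N_v^-\le\|\xi\|^2/4$ at $\tau=0$. Summing over $\lambda>0$ gives $N_v^+\le(\|\dot y\|+\|\xi\|/2)^2$. By (S5), $c_i(0)$ differs from each $c_T$ in its sector by at most $C\epsilon$. This proves (b).

For (c), let $Y(\tau)$ be the chord between the two strong vertices of the lines $c_i(\tau)$. Across each sector, the actual $u$ changes by at most $C(|\dot y|+\omega)$. Hence $|Y|\le C(|\dot y|+\omega)$ and $|\dot Y|\le C|\dot y|$, with constants independent of the weak jumps. Thus $|Y(0)|^2\le2\|Y\|\|\dot Y\|\le CP_v(r)$. Replacing $c_i(0)$ by $c_T$ changes the chord by at most $C\epsilon$. ∎

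These lines have the same mean gradient as the exact solution. Indeed, by (S5), a strong vertex lies within $C\epsilon$ of a value of $u$ on its wall. The trace and Poincaré inequalities, applied from grain to grain within a block, then show that $U-u$ is a stationary field of finite mean modulus. Its increments have mean zero.

## IV. The strong-field limit

**Existence.** Take any sequence of fields and admissible media on the given mosaic with $\kappa\to0$. Scale the solutions so that $|\mathbf p|^2+|\mathbf q|^2=1$. Then $\langle W\rangle\le1/2$ by (5). For each solution choose $r$ with $\langle P_v'(r)\rangle\le C$, so that $\langle\varepsilon_v^2\rangle\to0$.

By Lemma 3, the vectors $C_v^{-1}(M^\pm)^{1/2}y$ and the chords between strong walls are bounded in mean square. Pass to a subsequence along which they converge weakly and $(\mathbf p,\mathbf q)$ converges. By Mazur's lemma, suitable convex combinations converge almost surely. The mismatches in Lemma 3(a) vanish in the limit.

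The limiting polygons still come from lines. The chords sum to zero around each block, so the vertices on block boundaries can be placed consistently. What remains is a finite linear system for each block, whose solvability is preserved under limits.

Apply Lemma 3(b) and weak lower semicontinuity on the junctions with $C_v\le m$, and let $m\to\infty$. The limit has $N_v^-=0$ everywhere and $\langle N\rangle\le1/2$. Its mean gradient is the limit of $(\mathbf p,\mathbf q)$, by the continuity noted in Sec. II.

**Uniqueness.** Call an arrangement *passive* if $N_v^-=0$ at every junction. Passive arrangements form a linear space, and Lemma 2 gives

$$\langle N\rangle=\langle A\rangle=\mathbf p\times\mathbf q\tag{S6}$$

on this space. If $\mathbf p=0$, then $\langle N\rangle=0$, and (S2) forces $\mathbf q=0$.

It follows first that $\rho^*/B$ stays bounded, since otherwise some limit would have $\mathbf p=0$ and $|\mathbf q|=1$. It follows next that two limits with the same $\mathbf p$ have the same $\mathbf q$, since their difference is passive. Hence $\rho^*/B$ converges to a matrix $Z$. For each $\mathbf p$ there is a passive arrangement with $\mathbf q=-ZJ\mathbf p$. By (S6) and (S2),

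$$\bar{\mathbf j}\cdot Z\bar{\mathbf j}=\langle N\rangle\ge|\bar{\mathbf j}|^2/C.$$

This proves part 1.

**Variational formula.** Reversing the field is equivalent to $h\to-h$ and transposes $Z$. The reflection $\varphi\to-\varphi$ restores the original slopes and exchanges $N^+$ with $N^-$. For each $\mathbf p$, there is thus also an arrangement with $N_v^+=0$, $\mathbf q=Z^{\mathsf T}J\mathbf p$ and $\langle N\rangle=\bar{\mathbf j}\cdot Z_s\bar{\mathbf j}$.

Given $(\mathbf p,\mathbf q)$, solve

$$\mathbf j^++\mathbf j^-=\bar{\mathbf j},\qquad Z_s(\mathbf j^+-\mathbf j^-)=-(\mathbf q+Z_a\bar{\mathbf j}).$$

Let $c^+$ be the passive arrangement with current $\mathbf j^+$, and $c^-$ the reflected one with current $\mathbf j^-$. Their sum has mean gradient $(\mathbf p,\mathbf q)$. Any competitor has the form $c^++c^-+c^0$, where $c^0$ has zero mean gradient.

For the associated bilinear forms, $N(c^+,c^-)=0$. Polarizing Lemma 2 gives $\langle N(c^\pm,c^0)\rangle=\pm\langle A(c^\pm,c^0)\rangle=0$. Therefore

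$$\langle N\rangle=\mathbf j^+\cdot Z_s\mathbf j^++\mathbf j^-\cdot Z_s\mathbf j^-+\langle N(c^0)\rangle.$$

The minimum is attained at $c^0=0$ and equals half the right-hand side of (9). This proves part 2.

## V. The error term

Suppose all walls are strong. Then $C_v\le C$, each grain can be taken as a block, and the lines of Sec. III form an arrangement $c^B$. Its mean gradient is that of the exact solution, $(\mathbf p,\mathbf q_B)$.

Let $P=\langle W\rangle$ and $g(r)=P-\langle P_v(r)\rangle$, which is nonincreasing. Then

$$\langle\varepsilon_v^2\rangle\le C\kappa\,(g-g'+\kappa P).\tag{S7}$$

Equation (5), Lemma 2 and Lemma 3(b) give

$$\sqrt P=\langle A\rangle^{1/2}\le\langle N^+\rangle^{1/2}\le\sqrt{P-g}+C\langle\varepsilon_v^2\rangle^{1/2}.$$

Since $\sqrt P-\sqrt{P-g}\ge g/(2\sqrt P)$, we obtain

$$g^2\le C\kappa P\,(g-g'+\kappa P).$$

If $g$ exceeds a large constant times $\kappa P$ throughout $(r_0/4,r_0/2)$, this implies $(1/g)'\ge1/(C\kappa P)$ there. Integration gives $g(r_0/2)\le C\kappa P$. Otherwise the same bound follows from monotonicity.

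Now choose $r\in(r_0/2,r_0)$ with $-g'(r)\le Cg(r_0/2)$. By (S7) and Lemma 3(b), $\langle N^-(c^B)\rangle\le C\kappa^2P$.

Subtract from $c^B$ the passive arrangement with the same $\mathbf p$. The difference has mean gradient $(0,\mathbf q_B-\mathbf q)$, so its mean signed area vanishes by Lemma 2. Its value of $\langle N\rangle$ is therefore $2\langle N^-(c^B)\rangle$, and (S2) yields

$$|\mathbf q_B-\mathbf q|\le C\kappa\sqrt P.$$

Finally, $|\mathbf q|\le C|\mathbf p|$ by (S2) and (S6). Together with $P\le|\mathbf p||\mathbf q_B|$, this gives $P\le C|\mathbf p|^2$. Hence $\|\rho^*/B-Z\|\le C\kappa$, which is part 3. ∎

## VI. Verification of (H)

Join grains sharing a wall if their Hall values differ by less than $\delta$, and call the resulting sets $\delta$-clusters. A finite cluster with its holes filled is a topological disc bounded by strong walls. Two filled clusters are nested or have disjoint interiors. The maximal ones are therefore suitable blocks, provided each grain lies in a maximal one and the moment condition holds.

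For a periodic mosaic, take $\delta$ to be the smallest nonzero jump. Finite clusters then have bounded size, and (H) follows.

For independent values on hexagons or squares, let the largest probability of a single value be below $p_c$. Condition on the value of one grain. Its cluster of exactly equal values is dominated by subcritical site percolation, whose radius has an exponential tail [19]. The probability that such a cluster crosses an annulus of radii $\ell$ and $2\ell$ thus tends to zero as $\ell\to\infty$.

Fix a large $\ell$. As $\delta\to0$, the probability that two neighbours in the annulus have a nonzero jump below $\delta$ also tends to zero. The crossing probability for $\delta$-clusters can therefore be made arbitrarily small.

A long path in a $\delta$-cluster crosses a chain of such annuli centred on a grid of spacing $\ell$, and crossings of disjoint annuli are independent. Counting chains gives an exponential tail for the cluster diameter. A cluster that surrounds the origin and contains a grain at distance $t$ has diameter at least of order $t$. Summing over grains shows that the origin lies in a maximal filled cluster, whose diameter also has an exponential tail. This proves (H).
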